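\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Connectivity and minimum degree for a random sample in a Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
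\maketitle

\begin{abstract}
Take $n$ independent points from a density on a Lipschitz domain in $\R^d$, $d\ge2$. Let $L_{n,k}$ and $M_{n,k}$ be the radii at which the geometric graph on these points acquires minimum degree $k$ and becomes $k$-connected. We prove that $L_{n,k}=M_{n,k}$ outside an event of probability at most $(k+\log n)^{1-d+o(1)}$, for every $k$ up to a constant multiple of $n$. With probability tending to one the equality holds for all these $k$ at once if $d\ge3$, but not if $d=2$. We also prove a strong law for both thresholds whenever $k=o(n)$. For fixed $k$ and a uniform sample in a convex polytope of any dimension, we find their limiting distribution and that of the most isolated point.
\end{abstract}

\section{Introduction}

This paper compares two thresholds for a random sample $\X_n$ of $n$ points in a compact set $A\subset\R^d$.

For finite $\X\subset\R^d$, the geometric graph $G(\X,r)$ joins two points of $\X$ when their Euclidean distance is at most $r$. The \emph{largest $k$-nearest-neighbour link} $L_{n,k}$ is the least $r$ for which $G(\X_n,r)$ has minimum degree at least $k$. The \emph{$k$-connectivity threshold} $M_{n,k}$ is the least $r$ for which $G(\X_n,r)$ stays connected after any $k-1$ or fewer vertices are deleted. Always $L_{n,k}\le M_{n,k}$. The second threshold measures the fault tolerance of a network, but only the first is determined locally, so it is useful to know when they agree.

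We show that they are \emph{equal} with high probability, in every Lipschitz domain and for every $k\le c_0n$. For $d\ge3$ the error probabilities can be summed over $k$. Thus connectivity equals minimum degree throughout the growth of the graph, up to a radius of constant order. For $d=2$ we show that this last statement is false.

Our starting point is the theorem of Penrose and Yang \cite{PYpoly} (published jointly with Higgs). For a convex polytope, and $k=o(n)$ with $k/\log n$ convergent in $[0,\infty]$, they give a strong law for both thresholds, which implies $M_{n,k}/L_{n,k}\to1$. Strong laws for cubes and smooth domains are in \cite{RGG}. Exact equality was proved for \emph{fixed} $k$ by Penrose \cite{P99} in the cube, and by Penrose and Yang \cite{PYfluct} in $C^2$ domains and convex polygons. The paper \cite{PYfluct} also gives limiting distributions, and leaves polytopes with $d\ge3$ for future work. Other results for fixed $k$ concern spheres of growing dimension \cite{Hu} and points added one at a time to a torus \cite{IL}. For the Erd\H{o}s--R\'enyi process, Bollob\'as and Thomason \cite{BT} proved equality of the two hitting times for arbitrary $k=k(n)$. We know of no earlier geometric result of this kind with $k\to\infty$.

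We also obtain the limiting distribution for all convex polytopes. As an example, take a uniform sample in a convex polyhedron. The most isolated point is asymptotically uniform on the sharpest edges if their angle is less than $\pi/2$, and on the whole surface otherwise. This confirms a conjecture in the introduction of \cite{PYpoly}.

We follow \cite{P99,RGG,PYpoly} in classifying separating sets by diameter and in discretising them. Two further ingredients give the present generality. The first is an isoperimetric inequality, proved one chord at a time in the spirit of the one-dimensional Brunn--Minkowski inequality. It compares a separating region with a nearby ball, so neither volume has to be computed. The second replaces Poisson approximation, which we cannot use for large $k$. We delete or move a few points so that one vertex becomes nearly the most isolated, and then use exchangeability. This is a switching argument; local modifications were used for another geometric model in \cite{FW}.

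\section{Statement of results}

Fix $d\ge2$, and write $B(x,r)$ for the closed Euclidean ball. All our results are in the following setting.
\begin{itemize}
\item The set $A\subset\R^d$ is compact and connected, and satisfies a uniform cone condition. That is, there are $\gamma\in(0,1/2]$, $r_0>0$ and a finite set $\cE$ of unit vectors such that every $x\in A$ has some $e\in\cE$ (a \emph{direction at $x$}) with
\begin{equation}\label{cone}
B(y+te,\gamma t)\subset A\qquad\text{for all }y\in A\cap B(x,r_0),\ 0\le t\le r_0.
\end{equation}
This holds for the closure of any bounded connected open set with Lipschitz boundary, by taking the axes of finitely many charts. In particular it holds for every convex body.
\item The probability measure $\mu$ on $A$ has a bounded density $f:A\to[0,\infty)$, continuous at each point of $\partial A$, with $f_0:=\operatorname{ess\,inf}_Af>0$.
\item The points $X_1,X_2,\ldots$ are independent with law $\mu$, and $\X_n:=\{X_1,\ldots,X_n\}$.
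\end{itemize}

\begin{theo}\label{t:main}
There are $c_0,C\in(0,\infty)$ such that for all large $n$ and all $1\le k\le c_0n$,
\[
\Pr[L_{n,k}\ne M_{n,k}]\le C\,\frac{(\log(k+\log n))^{d+2}}{(k+\log n)^{d-1}}.
\]
\end{theo}

The next result shows that the exponent $d-1$ cannot be increased.

\begin{theo}\label{t:lower}
There are $\eps_0,c>0$ such that for all large $n$ and every set $J$ of integers in $[1,\eps_0\log n]$,
\[
\Pr[L_{n,k}\ne M_{n,k}\text{ for some }k\in J]\ge c\,|J|\,(\log n)^{1-d}.
\]
\end{theo}

\begin{coro}\label{c:all}
The probability that $L_{n,k}=M_{n,k}$ for all $k\le c_0n$ tends to $1$ if $d\ge3$, and is bounded away from $1$ for large $n$ if $d=2$.
\end{coro}

This follows by summing Theorem \ref{t:main} over $k$, and by taking $J$ as large as possible in Theorem \ref{t:lower}. For a small enough constant $r_1>0$, the degree of $X_1$ in $G(\X_n,r_1)$ is at most $c_0n$ with probability tending to $1$. So if $d\ge3$, then with probability tending to $1$ the vertex connectivity of $G(\X_n,r)$ equals its minimum degree for every $r\le r_1$.

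To describe the size of the thresholds, set
\[
\pi_{n,k}(x,r):=\Pr[\Bin(n-1,\mu(B(x,r)))<k],\qquad I_{n,k}(r):=n\int_A\pi_{n,k}(x,r)\,\mu(dx).
\]
Thus $I_{n,k}(r)$ is the mean number of vertices of degree less than $k$. For $k<n$ it decreases continuously from $n$ to $0$, and strictly so while it is positive. For $0<\tau<n$ define $r_{n,k}(\tau)$ by $I_{n,k}(r_{n,k}(\tau))=\tau$, and put $r_{n,k}:=r_{n,k}(1)$.

\begin{theo}\label{t:strong}
If $k(n)/n\to0$, then almost surely $L_{n,k(n)}/r_{n,k(n)}\to1$ and $M_{n,k(n)}/r_{n,k(n)}\to1$.
\end{theo}

\begin{theo}\label{t:weak}
There is $\eps_0>0$ such that if $k=k(n)\le\eps_0\log n$, then $I_{n,k}(L_{n,k})$ and $I_{n,k}(M_{n,k})$ converge in distribution to an exponential variable with mean $1$.
\end{theo}

Now let $A$ be a convex polytope, let $f\equiv f_0$, and fix $k$. We count $A$ as a face of itself. For a face $\ph$, let $D(\ph)$ be its dimension and $|\ph|$ its $D(\ph)$-dimensional volume. Let $\cK_\ph$ be the tangent cone of $A$ along $\ph$, with apex at the origin $o$, and let $\mathcal C_\ph$ be the set of vectors in $\cK_\ph$ orthogonal to $\ph$. With $du$ denoting surface measure, define
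\[
\rho_\ph:=\Vol(\cK_\ph\cap B(o,1)),\qquad m_\ph:=\int_{\cK_\ph\cap\partial B(o,1)}u\,du,\qquad g_\ph:=\int_{\mathcal C_\ph}e^{-\langle m_\ph,w\rangle}dw,
\]
where $g_A:=1$. Put $q_\ph:=k-d+(1-1/d)D(\ph)$. Let $a$ be the maximum of $D(\ph)/(d\rho_\ph)$ over all faces. Let $b$ be the maximum of $q_\ph/\rho_\ph$ over the faces attaining $a$, and let $\Psi$ be the set of faces attaining both. Finally set
\[
c_\ph:=\frac{|\ph|\,f_0^{D(\ph)/d}\,g_\ph\,\rho_\ph^{k-1}a^{q_\ph}}{(k-1)!},\qquad\Lambda(t):=\sum_{\ph\in\Psi}c_\ph e^{-\rho_\ph t}.
\]
Let $\xi_n$ be a point of $\X_n$ whose $k$th nearest neighbour is at distance $L_{n,k}$.

\begin{theo}\label{t:poly}
For a uniform sample in a convex polytope, fixed $k$ and $t\in\R$,
\[
\Pr[nf_0M_{n,k}^d-a\log n-b\log\log n\le t]\to e^{-\Lambda(t)},
\]
and the same holds for $L_{n,k}$. The law of $\xi_n$ converges weakly to the mixture of the uniform distributions on the faces $\ph\in\Psi$ with weights $\int_\R c_\ph\rho_\ph e^{-\rho_\ph t-\Lambda(t)}dt$.
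\end{theo}

When $d=3$, an edge with dihedral angle $\alpha$ has $\rho_\ph=2\alpha/3$ and $g_\ph=4/(\pi^2\sin\alpha)$, while a facet has $\rho_\ph=2\pi/3$ and $g_\ph=1/\pi$. This gives the following special case.

\begin{coro}
Let $d=3$ and $k=1$. Let $\alpha$ be the smallest dihedral angle of $A$, and $\ell$ the total length of the edges with that angle. If $\alpha<\pi/2$, then $\xi_n$ is asymptotically uniform on those edges, and
\[
\Pr\Big[\tfrac{2\alpha}3nf_0M_{n,1}^3-\tfrac13\log n+\tfrac43\log\log n\le t\Big]\to\exp\Big(-\frac{4(2\alpha)^{4/3}f_0^{1/3}\ell}{\pi^2\sin\alpha}\,e^{-t}\Big).
\]
If $\alpha\ge\pi/2$, then $\xi_n$ is asymptotically uniform on $\partial A$.
\end{coro}

\begin{remk}
Theorem \ref{t:strong} extends the strong laws of \cite{PYpoly} from convex polytopes to Lipschitz domains, and does not require $k(n)/\log n$ to converge. Unlike \cite{PYpoly}, we assume that $f$ is bounded. We do not know whether the logarithmic factor in Theorem \ref{t:main} can be removed, and our lower bound covers only $k\le\eps_0\log n$.
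\end{remk}

\begin{remk}
For cubes and polygons, the limit law for the thresholds in Theorem \ref{t:poly} is known \cite{RGG,PYfluct}. A universal limit analogous to Theorem \ref{t:weak}, for the probability content of nearest-neighbour balls, appears in \cite{GHW}. The preprint \cite{DWM} sketches results for fixed $k$ and uniform samples in general regions, with a limit law depending only on surface area. That law cannot hold for polyhedra with $\alpha<\pi/2$, as the strong law in \cite{PYpoly} already shows.
\end{remk}

\section{Proofs}

We write
\[
\la:=k+\log n,\qquad s:=(\la/n)^{1/d},
\]
so that $ns^d=\la$. We always assume that $n$ is large and that $s$ is small; the latter is arranged by taking $c_0$ small. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $A$, $f$ and any parameters fixed in the statement being proved. We drop the subscripts from $L_{n,k}$, $M_{n,k}$, $I_{n,k}$ and $\pi_{n,k}$.

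We write $\X(S)$ for the number of points of $\X$ in $S$. For $U\subset A$ put $U_r:=\{y\in A:\dist(y,U)\le r\}$. A vertex is \emph{$r$-poor} if its degree in $G(\X_n,r)$ is less than $k$. By \eqref{cone} and the bounds on $f$, for $x\in A$ and $0\le r\le r'\le r_0$,
\begin{equation}\label{shell}
c(r'^d-r^d)\le\mu(B(x,r')\setminus B(x,r))\le C(r'^d-r^d).
\end{equation}
Also $\mu(B(y,r)\setminus B(x,r))\le Cr^{d-1}\|y-x\|$ for all $x,y\in\R^d$.

\begin{lemm}[Binomial bounds]\label{l:bin}
Let $Z$ be $\Bin(N,p)$, and put $F_N(p):=\Pr[Z<k]$.

(a) For $\Delta\ge0$, both $\Pr[Z\le Np/2-\Delta]$ and $\Pr[Z\ge2Np+\Delta]$ are at most $2^{-\Delta}$.

(b) If $p\le q\le1/2$ and $j\ge0$, then $F_N(p)\le e^{2N(q-p)}F_N(q)$ and $F_{N+j}(p)\le F_N(p)\le e^{2jp}F_{N+j}(p)$. Also $\Pr[Z\le k]\le(1+2Np)F_N(p)$.

(c) Fix $\eps>0$. If $p=O(s^d)$, $np\ge k-\eps\la/4$ and $q\ge p+\eps s^d$, then $F_{n-1}(q)\le e^{-c\la}F_{n-1}(p)$.
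\end{lemm}
\begin{proof}
For (a) apply Markov's inequality to $2^{-Z}$ and $2^Z$. Part (b) follows by comparing the binomial probabilities term by term, and, for the middle inequalities, by requiring $j$ extra trials to fail.

For (c) take $N=n-1$ and assume $q=p+\eps s^d$. Put $p'=p+\eps s^d/2$, so that $Np'\ge k$. The ratio $(q/p')^i((1-q)/(1-p'))^{N-i}$ increases with $i$. At $i=Np'$ it is at most $\exp(-N(q-p')^2/(2q))\le e^{-c\la}$. Hence $F_N(q)\le e^{-c\la}F_N(p')\le e^{-c\la}F_N(p)$.
\end{proof}

\subsection{Two geometrical inequalities}

In this subsection $e$ is a direction at some $z\in A$, and $r\le r_0/2$. The height of a point is its inner product with $e$. A version of the first lemma for $C^2$ boundaries is used in \cite{PYfluct}.

\begin{lemm}\label{l:lens}
If $x,y\in A\cap B(z,r_0)$ and $y$ is at least as high as $x$, then
\[
\Vol(A\cap B(y,r)\setminus B(x,r))\ge c\,r^{d-1}\min(\|y-x\|,r).
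\]
\end{lemm}
\begin{proof}
Write $y-x=uw$ with $u>0$ and $\|w\|=1$. Consider the unit vectors $v$ pointing into $B(e+\gamma w/2,\gamma/4)$. They have surface measure at least $c$, and satisfy $\langle v,w\rangle\ge\gamma/8$. For $0\le t\le r$ we have $y+tv\in A$ by \eqref{cone}, and $\|y+tv-x\|\ge t+\gamma u/8$. So $y+tv$ lies in the set in question whenever $r-\gamma\min(u,r)/8<t\le r$.
\end{proof}

\begin{lemm}\label{l:iso}
Fix $\eps\in(0,1)$. Let $G\subset A\cap B(z,r_0)$ be compact with $\diam(G)\ge\eps r$, and let $x$ be a lowest point of $G$. Then
\[
\Vol(G_r\setminus G)\ge\Vol(A\cap B(x,r))+c\,r^d.
\]
\end{lemm}
\begin{proof}
Choose $y\in G$ with $\|y-x\|\ge\eps r/2$. Let $\ell$ be a line parallel to $e$, at distance $u$ from $x$. With $|\cdot|$ denoting length, put
\[
g(\ell):=|\ell\cap G_r\setminus G|-|\ell\cap A\cap B(x,r)|,\qquad w(\ell):=|\ell\cap A\cap B(y,r)\setminus B(x,r)|.
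\]
If $\ell$ misses $G$, then $g(\ell)\ge w(\ell)$.

Suppose $\ell$ meets $G$. Then $G_r\setminus G$ contains the part of $\ell\cap A\cap B(x,r)$ lower than $x$. By \eqref{cone} it also contains the segment of length $r$ just above the highest point of $\ell\cap G$. The part of $\ell\cap B(x,r)$ not lower than $x$ has length $\sqrt{(r^2-u^2)_+}$. Hence
\[
g(\ell)\ge r-\sqrt{(r^2-u^2)_+}\ge\min(u,r)^2/(2r).
\]

Let $\eta\in(0,1)$. Since $w\le2r$, in both cases $g\ge0$, and $g\ge\eta^2w/4$ when $u\ge\eta r$. By Lemma \ref{l:lens}, the integral of $w$ over all lines is at least $c\eps r^d$. Lines with $u<\eta r$ contribute at most $C\eta^{d-1}r^d$ to it. Choose $\eta$ so that this is at most $c\eps r^d/2$, and integrate $g$.
\end{proof}

\subsection{A general lower bound}

Choose $C_1\ge1$ so that $r_+:=C_1s$ satisfies $n\mu(B(x,r_+))\ge20\la$ for all $x\in A$. By Lemma \ref{l:bin}(a),
\begin{equation}\label{rplus}
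\Pr[L>r_+]\le I(r_+)\le e^{-\la}.
\end{equation}

\begin{lemm}\label{l:low}
Let $r\le r_+$, and let $Y$ count the $r$-poor vertices $X_i$ with $i\le\lceil n/2\rceil$.

(a) $\Pr[Y=0]\le C\la/I(r)$.

(b) Fix $\delta>0$. If $n\mu(B(x,r))<k-\delta\la$ for some $x\in A$, then $\Pr[Y=0]\le Ce^{-c\la}$ and $I(r)\ge c\la$.
\end{lemm}
\begin{proof}
(a) Put $p:=I(r)/n$. By Lemma \ref{l:bin}(b), the probability that $X_1$ is $r$-poor and $\|X_1-X_2\|\le2r$ is at most $Cs^dp$. Two coordinates of a multinomial vector satisfy $\Pr[Z_1<k,Z_2<k]\le\Pr[Z_1<k]\Pr[Z_2<k]$; see \cite{Mal}. So the probability that $X_1,X_2$ are both $r$-poor and more than $2r$ apart is at most $(1+Cs^d)p^2$. Thus $\mathrm{Var}(Y)\le C\la\,\E Y$, and Chebyshev's inequality applies.

(b) Choose $\eta=\eta(\delta)>0$ so that $n\mu(B(x,r+\eta s))\le k-\delta\la/2$. By the Chernoff bound, with probability at least $1-Ce^{-c\la}$ this ball contains at most $k$ sample points, while $B(x,\eta s)$ contains some $X_i$ with $i\le\lceil n/2\rceil$. That vertex is $r$-poor. Likewise $\pi(y,r)\ge1/2$ for $y\in B(x,\eta s)$, so $I(r)\ge c\la$.
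\end{proof}

The law of $L$ has no atoms, so we can choose $r_-$ with $\Pr[L\le r_-]=\la^{-d}$. Call $r$ \emph{$\delta$-admissible} if
\[
c_1s\le r\le r_+,\qquad I(r)\le\la^{d+2},\qquad n\mu(B(x,r))\ge k-\delta\la\quad\text{for all }x\in A,
\]
where $c_1\in(0,1)$ is given by the next lemma.

\begin{lemm}\label{l:adm}
There is $c_1\in(0,1)$ such that, for each $\delta>0$, both $r_-$ and $r_{n,k}$ are $\delta$-admissible once $n$ is large.
\end{lemm}
\begin{proof}
All the conditions except $r\ge c_1s$ follow from \eqref{rplus} and Lemma \ref{l:low}. If $k\ge\la/2$, the last condition with $\delta=1/4$ gives $r\ge cs$. If $k<\la/2$, then $\la<2\log n$. In this case $\la^{d+2}\ge I(r)\ge n\exp(-Cnr^d)$ gives $r\ge cs$.
\end{proof}

\subsection{Separating sets that are not small}

\begin{lemm}\label{l:medium}
Fix $\eps,K>0$. There is $\delta>0$ such that the following holds if $s$ is small enough and $r$ is $\delta$-admissible. With probability at least $1-e^{-c\la}$, every $U\subset A$ with $\eps s\le\diam(U)\le Ks$ satisfies $\X_n(U_r\setminus U)\ge k$.
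\end{lemm}
\begin{proof}
Let $\eta\in(0,c_1/4)$ be small, and let $\mathcal N$ be a maximal $\eta s$-separated subset of $A$. Given $U$, put
\[
\sigma:=\mathcal N\cap U_{\eta s},\qquad G:=\sigma_{\eta s},\qquad r':=r-2\eta s,\qquad Q_\sigma:=G_{r'}\setminus G.
\]
Then $U\subset G\subset U_{2\eta s}$, so $Q_\sigma\subset U_r\setminus U$. There are $O(s^{-d})$ possible sets $\sigma$, of which $O(1)$ come within distance $s$ of any given point. Lemma \ref{l:iso} gives $x=x(\sigma)\in G$ with
\[
\Vol(Q_\sigma)\ge\Vol(A\cap B(x,r'))+c_2s^d,
\]
where $c_2>0$ does not depend on $\eta$.

For small $\eta$ we now find a set $Z_\sigma\subset A$ such that
\begin{equation}\label{gain}
\mu(Q_\sigma)\ge\mu(B(z,r))+\tfrac12c_2f_0s^d\qquad\text{for all }z\in Z_\sigma.
\end{equation}
If $\dist(x,\partial A)\le r_+$, take $Z_\sigma:=A\cap B(x,\eta s)$. For $z$ in this set, $\Vol(A\cap B(z,r))$ exceeds $\Vol(A\cap B(x,r'))$ by at most $C\eta s^d$. By continuity at the boundary and compactness, $f$ varies by at most $\eta$ on the sets involved when $s$ is small. This gives \eqref{gain}.

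Otherwise $B(x,r')\subset A$, so $\mu(Q_\sigma)\ge f_0\Vol(B(x,r'))+c_2f_0s^d$. Take $Z_\sigma$ to be the set of $z\in A$ with $\mu(B(z,t))\le(f_0+\eta)\Vol(B(z,t))$ for all $t\le t_\eta$. By Lebesgue's differentiation theorem, $t_\eta>0$ can be chosen so that this set has positive measure. Again \eqref{gain} holds for small $s$.

Take $\delta:=c_2f_0/8$. By \eqref{gain} and Lemma \ref{l:bin}(c), $\Pr[\X_n(Q_\sigma)<k]\le e^{-c\la}\pi(z,r)$ for all $z\in Z_\sigma$. Average over $z\in Z_\sigma$ and sum over $\sigma$. Since $\sum_\sigma\mathbf 1_{Z_\sigma}(z)/\mu(Z_\sigma)\le Cs^{-d}$, the total is at most $Ce^{-c\la}I(r)/\la\le Ce^{-c\la}\la^{d+1}$.
\end{proof}

\begin{lemm}\label{l:large}
There is a constant $K$ such that the following holds with probability at least $1-e^{-\la}$. For every finite $\Y\subset A$ containing all but at most $k-1$ points of $\X_n$, and every $r\in[c_1s,2r_+]$, at most one component of $G(\Y,r)$ has Euclidean diameter $Ks$ or more.
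\end{lemm}
\begin{proof}
Put $\eta:=c_1/4$. Choose a constant $m$ such that any $m$ disjoint balls of radius $\eta s/2$ centred in $A$ have total measure at least $20\la/n$. Let $K_0$ be a large constant, depending only on $m,\gamma,d$. Put $K:=8m(K_0+1+2C_1)$ and $K_1:=12K/\gamma+K_0$.

Take a maximal $(\eta s/2)$-separated subset of $A$. There are $O(n)$ families of $m$ disjoint balls of radius $\eta s/2$ whose centres lie in this set and within $(2K_1+1)s$ of one another. By Lemma \ref{l:bin}(a), with probability at least $1-e^{-\la}$ each family contains at least $k$ sample points in total. Assume that this occurs.

Call $y\in A$ \emph{vacant} if $\Y(B(y,\eta s))=0$. No ball of radius $K_1s$ contains $m$ vacant points at mutual distances greater than $2\eta s$. So the vacant points in such a ball are covered by at most $m$ balls of radius $2\eta s$ with vacant centres. If $y$ is not vacant, the points of $\Y\cap B(y,\eta s)$ lie in one component, which we call the component of $y$. It is constant along any segment in $A$ without vacant points. Call $y\in A$ \emph{free} if no vacant point lies within $K_0s$ of it. We make two observations.

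(i) \emph{A sequence in $A$ with steps at most $2r_+$, which starts at $x$ and reaches distance $Ks/2$ from $x$, contains a free point of $B(x,Ks)$.} Indeed, the points of $A\cap B(x,Ks)$ that are not free lie in $m$ balls of radius $(K_0+1)s$. If (i) failed, then by considering distances from $x$ we could cover $[0,Ks/2]$ by $m$ intervals of length $2(K_0+1+2C_1)s$. This contradicts the choice of $K$.

(ii) \emph{Free points $y,y'$ with $\|y-y'\|\le3Ks$ have the same component.} Let $e$ be a direction at $y$, and put $T:=6Ks/\gamma$ and $B^*:=B(y+Te,\gamma T/2)$. For $q\in B^*$, the segments $[y,q]$ and $[y',q]$ lie in $A\cap B(y,K_1s)$ by \eqref{cone}. Seen from $y$ or $y'$, each of the $m$ covering balls subtends a solid angle at most $CK_0^{1-d}$. So the points $q\in B^*$ for which either segment contains a vacant point fill a volume at most $CmK_0^{1-d}T^d$. As $d\ge2$, this is less than $\Vol(B^*)$ for large $K_0$, which proves (ii).

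Since $A$ is connected and $s$ is small, (i) shows that every $x\in A$ has a free point within distance $Ks$. By (ii) and the connectedness of $A$, all free points have the same component. By (i), every component of diameter at least $Ks$ contains a free vertex.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We first show that the sample is regular near every vertex of low degree. A ball of negative radius is understood to be empty.

\begin{lemm}\label{l:reg}
With probability at least $1-\la^{-d}$ the following holds. Let $x\in\X_n$, $r\in[r_-,r_+]$ and $t\in[0,r/2]$. Put $V:=B(x,r)\setminus B(x,t)$ and $\Delta:=\log\la+nt^d$, and suppose that $m:=\X_n(V)\le k$. Then for every set $S=B(y,u)\setminus B(z,v)$ with $\|y-x\|,\|z-x\|,|u|,|v|\le2r_+$,
\begin{align}
c\,(m/\la)\,n\mu(S\cap V)-C\Delta&\le\X_n(S\cap V)\le C(m/\la)\,n\mu(S\cap V)+C\Delta,\label{inside}\\
c\,n\mu(S\setminus V)-C\Delta&\le\X_n(S\setminus V)\le Cn\mu(S\setminus V)+C\Delta.\label{outside}
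\end{align}
\end{lemm}
\begin{proof}
First restrict $r-r_-$, $t$, $u$, $v$ and the coordinates of $y-x$ and $z-x$ to the grid $(s/\la)\Z$. Here we allow $t\le2r/3$, and the bound $3r_+$ in place of $2r_+$. There are at most $\la^C$ choices. Fix one, and condition on $X_1=x$. By Lemma \ref{l:bin}(b),
\[
\Pr[\X_n(V)\le k]\le C\la\,e^{Cnt^d}\pi(x,r_-).
\]
Given also $\X_n(V)=m$, the two counts (ignoring $x$) have laws
\[
\Bin\big(m,\mu(S\cap V)/\mu(V)\big)\quad\text{and}\quad\Bin\big(n-1-m,\mu(S\setminus V)/(1-\mu(V))\big).
\]
Moreover $c\la\le n\mu(V)\le C\la$. By Lemma \ref{l:bin}(a), for any constant $C'$ the bounds hold with error term $C'\Delta+1$, outside an event of conditional probability $4\cdot2^{-C'\Delta}$. Integrate over $x$, and sum over the vertices and the grid. Since $I(r_-)\le\la^{d+2}$, the total is at most $\la^{-d}$ if $C'$ is large.

For general parameters, round $r$ down and $t$ up to the grid. This gives $V'\subset V$, to which the grid case applies, and changes $\Delta$ by a bounded factor. The set $V\setminus V'$ lies in two grid shells of measure $O(1/n)$ outside $V'$, so it contains $O(\Delta)$ points. Also $S$ lies between two grid sets whose measures differ by $O(1/n)$. Since $n\mu(S)=O(\la)$, the bounds follow with a larger $C$.
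\end{proof}

For a finite set $\X$ and $x\in\X$, define the \emph{$j$-rank} of $x$ to be the number of points of $\X$ whose $j$th nearest-neighbour distance is at least that of $x$. At most $T$ points have $j$-rank at most $T$. So by exchangeability,
\begin{equation}\label{rank}
\Pr[X_1\text{ has $j$-rank at most $T$ in }\X_N]\le T/N.
\end{equation}
If $x$ has degree less than $j$ in $G(\X,r)$, its $j$-rank is at most the number of vertices of degree less than $j$ in that graph.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $K$ from Lemma \ref{l:large}, and let $\eps\in(0,c_1/2)$ be a small constant. The constants in Lemma \ref{l:reg} do not depend on $\eps$. We work on the event that $r_-<L\le r_+$ and that the conclusions of Lemmas \ref{l:medium} (with radius $r_-$), \ref{l:large} and \ref{l:reg} hold. Its complement has probability at most $C\la^{-d}$.

Suppose that $M>L$, and put $r:=L$. Then $G(\X_n,r)$ has minimum degree at least $k$, but can be disconnected by deleting at most $k-1$ vertices. By Lemma \ref{l:large}, one of the resulting components, $U$ say, has diameter $t<Ks$. We have $\X_n(U_r\setminus U)\le k-1$, so $|U|\ge2$. By Lemma \ref{l:medium}, $t<\eps s$.

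Choose $x,y\in U$ with $\|x-y\|=t$, ordered so that Lemma \ref{l:lens} applies. Put $V:=B(x,r)\setminus B(x,t)$ and $W:=B(y,r)\setminus B(x,r)$. These sets are disjoint and miss $U$, so $\X_n(V)+\X_n(W)\le k-1$. On the other hand $\X_n(V)+\X_n(B(x,t))\ge k+1$. Hence $\X_n(W)<\X_n(B(x,t))$, and \eqref{outside} gives
\[
c\la t/s\le C\log\la+C\la(t/s)^d.
\]
For small $\eps$ it follows that
\[
t\le Ch,\qquad\text{where }h:=s(\log\la)/\la.
\]
Note that $nh^d=\la^{1-d}(\log\la)^d$. We bound the probability of each of three cases.

\medskip\noindent\emph{Case 1: $|U|=j+1\ge3$.} By Lemma \ref{l:reg}, $\X_n(B(x,2r))\le C\la$; in particular $j\le n/2$. Delete the $j$ points of $U\setminus\{x\}$. Then $x$ has degree less than $k$, and degrees outside $B(x,2r)$ are unchanged. So $x$ has $k$-rank at most $C\la$ among the remaining points. Sum over the index of $x$ and the indices of the deleted points. By \eqref{rank}, this case has probability at most
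\[
\sum_{j\ge2}n\,\frac{n^j}{j!}\,\frac{C\la}{n}\,(Ch^d)^j\le C\la(nh^d)^2\le C\la^{1-d}(\log\la)^{d+2}.
\]

In the other two cases $U=\{x,y\}$. Then $x$ and $y$ are adjacent, have degree exactly $k$, and share their other neighbours. Put $\X':=\X_n\setminus\{y\}$. The graph $G(\X',r)$ has minimum degree $k-1$. Its vertices of that degree are $x$ and those neighbours of $x$ that have degree $k$ in $G(\X_n,r)$. From now on we use Lemma \ref{l:reg} with $t=0$ and $m=k$, which is permitted at every vertex of degree $k$ in $G(\X_n,r)$. Let $c_3>0$ be a small constant.

\medskip\noindent\emph{Case 2: $|U|=2$ and $k\le c_3\la$.} Let $z$ be a neighbour of $x$ of degree $k$ in $G(\X_n,r)$. Write $\{x,z\}=\{x',x''\}$, with $x''$ at least as high as $x'$. The sets $B(x'',r)\setminus B(x',r)$ and $B(x',r)\setminus B(x'',r)$ contain equally many sample points. Using Lemma \ref{l:reg} at $x'$, apply \eqref{outside} and Lemma \ref{l:lens} to the first set, and \eqref{inside} to the second. This gives
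\[
c\la\|x-z\|/s\le Ck\|x-z\|/s+C\log\la.
\]
For small $c_3$ we get $\|x-z\|\le Ch$. Lemma \ref{l:reg} also gives $\X_n(B(x,Ch))\le C\log\la$. So $x$ has $k$-rank at most $C\log\la$ in $\X'$. By \eqref{rank}, this case has probability at most $Cnh^d\log\la$.

\medskip\noindent\emph{Case 3: $|U|=2$ and $k>c_3\la$.} Here we break ties by moving one neighbour of $x$ just out of its range. Let $e$ be a direction at $x$, and put $h':=C_3h$ for a large constant $C_3$. The set
\[
B(x+re,\gamma r)\cap B(x,r)\setminus B(x,r-h')
\]
lies in $A$ and has volume at least $ch's^{d-1}$. By \eqref{inside}, if $C_3$ is large it contains a sample point $p\ne y$. Put $p':=p+2h'e$, which lies in $A$ by \eqref{cone}. Since $\langle p-x,e\rangle\ge r/2\ge\|p-x\|/2$, we have
\[
r<\|p-x\|+h'\le\|p'-x\|\le r+2h'.
\]

Let $\X''$ be $\X'$ with $p$ replaced by $p'$. In $G(\X'',r)$ the vertex $x$ has degree $k-2$. Any other vertex of degree less than $k-1$ is $p'$ or lies in $B(p,r)\setminus B(p',r)$. This last set and the shell $B(x,r+2h')\setminus B(x,r)$ have measure $O((\log\la)/n)$. By Lemma \ref{l:reg}, each contains $O(\log\la)$ sample points. So for a suitable integer $T\le C\log\la$, the pair $(x,p')$ has two properties in $\X''$:
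\begin{itemize}
\item $x$ has $(k-1)$-rank at most $T$;
\item $p'$ is the $i$th nearest neighbour of $x$ for some $i\in[k-1,k-1+T]$.
\end{itemize}

Let $H\subset A^{n-1}$ be the set of configurations whose first two points have these properties. The definition of $H$ does not involve $r$. In almost every configuration at most $T(T+1)$ ordered pairs have the properties, so $\mu^{\otimes(n-1)}(H)\le CT^2/n^2$. For each $e\in\cE$, the density of $X_2+2h'e$ on $A$ is at most $Cf$ almost everywhere. Summing over $e$ and over the indices of $x,p,y$, we find that this case has probability at most
\[
n^3\sum_{e\in\cE}\Pr\big[(X_1,X_2+2h'e,X_3,\ldots,X_{n-1})\in H,\ \|X_n-X_1\|\le Ch\big]\le Cnh^dT^2.
\]
This is at most $C\la^{1-d}(\log\la)^{d+2}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:strong}}

Fix $\eps\in(0,c_1/2)$. Constants may now depend on $\eps$, and we consider all $k\le c'n$ for a small $c'=c'(\eps)>0$. We claim that with probability at least $1-Ce^{-c\la}$,
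\begin{equation}\label{sandwich}
M_{N,k}\le r_{n,k}+\eps s\ \text{ for all }N\ge n,\qquad L_{N,k}>r_{n,k}-\eps s\ \text{ for }\lceil n/2\rceil\le N\le n.
\end{equation}

For the first bound, use Lemma \ref{l:large}, and Lemma \ref{l:medium} with radius $r=r_{n,k}$ and with $K+2$ in place of $K$. If the bound failed, there would be a non-empty $U\subset A$ with $\diam(U)<Ks$ and $\X_n(U_{r+\eps s}\setminus U)<k$. The set $U':=U_{\eps s}$ has diameter between $\eps s$ and $(K+2)s$, and $U'_r\setminus U'\subset U_{r+\eps s}\setminus U$. This contradicts Lemma \ref{l:medium}.

For the second bound, \eqref{shell} and Lemma \ref{l:bin}(c) give $\delta>0$ such that, for $r\in[c_1s/2,r_+]$,
\begin{equation}\label{shift}
\inf_{x\in A}n\mu(B(x,r))\ge k-\delta\la\quad\Longrightarrow\quad I(r+\eps s)\le e^{-c\la}I(r).
\end{equation}
Take $r=r_{n,k}-\eps s$. If the hypothesis of \eqref{shift} fails, apply Lemma \ref{l:low}(b). If it holds, then $I(r)\ge e^{c\la}$, and we apply Lemma \ref{l:low}(a). In either case $Y\ge1$ with the required probability, and \eqref{sandwich} follows.

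Next suppose that $N/n\to1$. By Lemma \ref{l:bin}(b), $I_{N,k}(r)=e^{o(\la)}I_{n,k}(r)$ uniformly in $k$ and in $r\le2r_+$. By \eqref{shift} and Lemma \ref{l:adm}, eventually $I_{N,k}(r_{n,k}+\eps s)<1$, so $r_{N,k}\le r_{n,k}+\eps s$. Exchanging $n$ and $N$, we obtain $|r_{N,k}-r_{n,k}|\le2\eps s$ for large $n$.

We finish with the subsequence argument of \cite{PYpoly}. We have $\sum_ke^{-c(k+\log n)}\le Cn^{-c}$. Take $n_j:=j^q$, with $q$ an integer such that $cq>1$. By the Borel--Cantelli lemma, almost surely \eqref{sandwich} holds at $n=n_j$ for all large $j$ and all $k\le c'n_j$. Given $N\in[n_j,n_{j+1}]$, put $k=k(N)$, and use the first bound at $n_j$ and the second at $n_{j+1}$. For large $N$, both thresholds lie within $4\eps s$ of $r_{N,k}$, where $s$ is now evaluated at $(N,k)$. Since $r_{N,k}\ge c_1s$ and $\eps$ is arbitrary, the theorem follows. \qed

\subsection{Proofs of Theorems \ref{t:weak} and \ref{t:lower}}

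From now on $k\le\eps_0\log n$, with $\eps_0<1$ small. We redefine $\la:=\log n$ and $s:=(\la/n)^{1/d}$, which changes them by bounded factors, and put $R:=2C_1s$. Constants do not depend on $\eps_0$, and estimates are uniform in $k$. By \eqref{rplus} and the proof of Lemma \ref{l:adm}, $r_{n,k}(\tau)\in[c_1s,R]$ for large $n$, uniformly over $\tau$ in a compact subset of $(0,\infty)$.

For $x\in A$ and $r\in[c_1s,R]$, the probabilities $b_i:=\Pr[\Bin(n-O(1),\mu(B(x,r)))=i]$ satisfy
\begin{equation}\label{ratio}
b_{i-1}\le C\eps_0b_i\quad(1\le i\le k),\qquad\text{and}\qquad\pi(x,r)\le e^{-c\la}.
\end{equation}
We also use the following consequence of the multinomial formula.
\begin{itemize}
\item[(P)] Take a bounded number of disjoint sets $S_i$ of measure $O(s^d)$. The probability that $n-O(1)$ sample points put prescribed numbers $O(\la)$ of points in them is $1+O(\la^2/n)$ times the corresponding probability for independent Poisson variables with means $n\mu(S_i)$.
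\end{itemize}

\begin{lemm}\label{l:pairs}
For $r\in[c_1s,R]$, the mean number of pairs of distinct $r$-poor vertices within distance $2R$ of each other is $O(\la^{1-d}I(r))$.
\end{lemm}
\begin{proof}
Condition on $X_1=x$ and $X_2=z$, and put $w:=\min(\|x-z\|/s,1)$. By Lemma \ref{l:lens} and symmetry, it suffices to count pairs with $\mu(B(z,r)\setminus B(x,r))\ge cws^d$. Let $m$, $Y_1$ and $Y_2$ be the numbers of other points in $B(x,r)$, $B(x,r)\setminus B(z,r)$ and $B(z,r)\setminus B(x,r)$.

If both vertices are $r$-poor, then $m\le k-1$ and $Y_2\le Y_1+k-1-m$. Given $m$, the variables $Y_1$ and $Y_2$ are independent and binomial. Their means are at most $C\eps_0\la w$ and at least $c\la w$, respectively. So for small $\eps_0$ the conditional probability is at most
\[
2^{k-1-m}\,\E[2^{Y_1-Y_2}\mid m]\le2^{k-1-m}e^{-c\la w}.
\]
By \eqref{ratio}, $\sum_{m<k}2^{k-1-m}b_m\le C\pi(x,r)$. Finally $n\int_{B(x,2R)}e^{-c\la w}dz=O(\la^{1-d})$.
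\end{proof}

\begin{lemm}\label{l:poisson}
Let $r_n\in[c_1s,R]$ with $I(r_n)$ bounded, and let $u_n:A\to[r_n,R]$ be measurable. Mark $X_i$ if $\X_n(B(X_i,u_n(X_i)))\le k$, and let $N$ be the number of marked vertices. If $\E N\to\tau$, then $\Pr[N=0]\to e^{-\tau}$.
\end{lemm}
\begin{proof}
Let $N'$ count the marked vertices with no other marked vertex within distance $2R$. Marked vertices are $r_n$-poor, so $\Pr[N\ne N']\to0$ by Lemma \ref{l:pairs}.

Fix $j$. For $v\in\{2R,6R\}$, let $S(v)$ count the ordered $j$-tuples of marked vertices at mutual distances greater than $v$. By \eqref{ratio}, any ball of radius $6R$ contains $O(\la e^{-c\la})$ marked vertices on average. Together with (P), this gives $\E S(v)\to\tau^j$.

The falling factorial $(N')_j$ lies between $S(6R)-S'$ and $S(2R)$. Here $S'$ counts the tuples in $S(6R)$ with a further marked vertex within $2R$ of one of their members. By (P) and Lemma \ref{l:pairs}, $\E S'=O(\la^{1-d})$. So $\E(N')_j\to\tau^j$ for each $j$, and $N'$ is asymptotically Poisson with mean $\tau$.
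\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
For $\tau>0$, Lemma \ref{l:poisson} gives $\Pr[I(L)\ge\tau]=\Pr[L\le r_{n,k}(\tau)]\to e^{-\tau}$. By Theorem \ref{t:main}, the same holds for $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Put $u_k:=r_{n,k}(1/4)$ and $t:=\delta s/\la$, with $\delta\in(0,1)$ a small constant. Let $E_k$ be the event that exactly $k-1$ of the points $X_2,\ldots,X_{n-1}$ lie in $B(X_1,u_k-t)$, and no more of them lie in $B(X_1,u_k+t)$. Let $E_k^*$ be the event that $E_k$ occurs and every other vertex of $G(\X_{n-1},u_k)$ has degree at least $k$.

Suppose that $E_k^*$ occurs and $\|X_n-X_1\|\le t$. Then $G(\X_n,u_k)$ has minimum degree $k$, and deleting $k-1$ vertices cuts off $\{X_1,X_n\}$. Hence $L_{n,k}\le u_k<M_{n,k}$.

The vertex $X_1$ has degree less than $k$ in $G(\X_{n-1},u_k)$ with probability $(1+o(1))/(4n)$. Given this, $E_k$ has probability at least $1-C\eps_0-C\delta$, by \eqref{ratio} and \eqref{shell}. By (P) and Lemma \ref{l:pairs}, the probability that $X_1$ and some other vertex both have degree less than $k$ is at most $(1+o(1))/(16n)$. So for small $\eps_0$ and $\delta$ we have $\Pr[E_k^*]\ge1/(8n)$.

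Next we show that the events $E_k$ are nearly disjoint. By \eqref{ratio}, $I_{n,k+1}(u_k)\ge1/(4C\eps_0)$. Lemma \ref{l:bin}(b) then gives
\[
u_{k+1}-u_k\ge c\,(s/\la)\log(1/(C\eps_0)).
\]
Let $K'$ be a large constant. If $\eps_0$ is small and $k'>k$, the shell $B(X_1,u_{k'}-t)\setminus B(X_1,u_k+t)$ has measure at least $K'(k'-k)/n$. On $E_k\cap E_{k'}$ it contains only $k'-k$ points. By Lemma \ref{l:bin}(a),
\[
\Pr[E_{k'}\mid E_k]\le2^{-(K'/4-1)(k'-k)}.
\]
For large $K'$, Bonferroni's inequality gives $\Pr[\bigcup_{k\in J}E_k^*]\ge|J|/(16n)$.

Let $Z$ count the ordered pairs $(i,l)$ such that $\|X_l-X_i\|\le t$ and $\bigcup_{k\in J}E_k^*$ occurs with $(X_i,X_l)$ in the roles of $(X_1,X_n)$. Put $\nu:=|J|nt^d=\delta^d|J|\la^{1-d}\le1$. Then $\E Z\ge c\nu$.

To bound $\E Z^2$, note that for a counted pair $(i,l)$ there is $k\in J$ such that $X_i$ has degree less than $k$ at radius $u_k$ once $X_l$ is deleted. This remains true if more points are deleted. Consider two counted pairs $(i,l)$ and $(i',l')$. Those with $\|X_i-X_{i'}\|>3R$ contribute at most $C\nu^2$, by (P). For the others, we use the degree condition only for $X_i$, after deleting the other points of both pairs. Separating the cases of two, one and no common indices, we find that they contribute at most
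\[
C\nu(1+nt^d+ns^d\cdot nt^d)\le C\nu,
\]
because $ns^d\cdot nt^d\le\la^{2-d}\le1$. Hence $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge c\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly}}

Define $r=r_n(t)$ by $nf_0r^d=y:=a\log n+b\log\log n+t$. We compute the limit of $I(r)$. Since $k$ is fixed, (P) shows that, uniformly in $x\in A$,
\[
\pi(x,r)\sim\frac{(n\mu(B(x,r)))^{k-1}}{(k-1)!}\,e^{-n\mu(B(x,r))}.
\]

For $x\in A$, let $\ph(x)$ be the intersection of the facets whose hyperplanes come within distance $r$ of $x$, with $\ph(x):=A$ if there are none. By compactness, this is a non-empty face when $r$ is small. Hoffman's bound \cite{Hof} states that the distance to a non-empty polyhedron is at most a constant times the largest violation of its defining inequalities. It gives $\dist(x,\ph(x))\le Cr$.

Fix a face $\ph$, and consider those $x$ with $\ph(x)=\ph$. Write $x=u+w$, with $u$ in the affine hull of $\ph$ and $w\in\mathcal C_\ph$. Then $\|w\|\le Cr$ and $\dist(u,\ph)\le Cr$. The ball $B(x,r)$ meets no hyperplane of a facet not containing $\ph$. Therefore
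\[
n\mu(B(x,r))=y\,v(w/r),\qquad\text{where }v(w):=\Vol(\cK_\ph\cap B(w,1)).
\]

We have $v(w)=\rho_\ph+\langle m_\ph,w\rangle+o(\|w\|)$ as $w\to o$. By the divergence theorem applied to $\cK_\ph\cap B(o,1)$, the vector $m_\ph$ is a combination, with positive coefficients, of the inner normals of all facets of $\cK_\ph$. So $\langle m_\ph,w\rangle\ge c\|w\|$ on $\mathcal C_\ph$. For $w\in\mathcal C_\ph$ the sets $\cK_\ph-\theta w$ increase with $\theta\ge0$, so $v(\theta w)$ is non-decreasing in $\theta$. It follows that $v(w)\ge\rho_\ph+c\|w\|$ for $w\in\mathcal C_\ph$ with $\|w\|\le C$.

Substitute $w=(r/y)w'$. For fixed $u$ in the relative interior of $\ph$ and fixed $w'\in\mathcal C_\ph$, we have $\ph(x)=\ph$ for all large $n$. The lower bound on $v$ supplies a dominating function $Ce^{-c\|w'\|}$. So the contribution of $\{x:\ph(x)=\ph\}$ to $I(r)$ is asymptotic to
\[
nf_0|\ph|\Big(\frac ry\Big)^{d-D(\ph)}g_\ph\frac{(\rho_\ph y)^{k-1}}{(k-1)!}e^{-\rho_\ph y}\sim c_\ph\,n^{D(\ph)/d-a\rho_\ph}(\log n)^{q_\ph-b\rho_\ph}e^{-\rho_\ph t},
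\]
where $|\ph|=1$ for a vertex. This tends to $c_\ph e^{-\rho_\ph t}$ if $\ph\in\Psi$, and to $0$ otherwise. Thus $I(r_n(t))\to\Lambda(t)$. Lemma \ref{l:poisson} and Theorem \ref{t:main} now give the first assertion.

Finally let $S\subset\R^d$ be a Borel set with $|\ph\cap\partial S|=0$ for each $\ph\in\Psi$. The same calculation shows that the contribution of $S$ to $I(r_n(t))$ tends to
\[
\Lambda_S(t):=\sum_{\ph\in\Psi}c_\ph\frac{|\ph\cap S|}{|\ph|}e^{-\rho_\ph t}.
\]
Apply Lemma \ref{l:poisson} with $u_n=r_n(t)$ on $S$ and $u_n=r_n(t')$ off $S$. It shows that the largest $k$th nearest-neighbour distances of points in $S$ and of points outside $S$, rescaled as in the theorem, converge jointly to independent variables. These have distribution functions $e^{-\Lambda_S}$ and $e^{-(\Lambda-\Lambda_S)}$. One of them may equal $-\infty$, but almost surely they are unequal. Hence
\[
\Pr[\xi_n\in S]\to\int_\R-\Lambda_S'(t)\,e^{-\Lambda(t)}dt,
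\]
which is the mass given to $S$ by the stated mixture. \qed

\end{document}
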